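\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[Remainder estimates for arithmetical matrices]{Remainder estimates in the spectral asymptotics for a family of arithmetical matrices}
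\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $[n,m]$ be the least common multiple of $n$ and $m$, and let
$$
E=\left\{\frac{[n,m]^t}{(nm)^{(\rho+t)/2}}\right\}_{n,m=1}^\infty,\qquad t>0,\quad \rho>t+1 .
$$
Hilberdink and Pushnitski showed that the positive and the negative eigenvalues of $E$ are asymptotic to $\pm\varkappa n^{-(\rho-t)}$. They also indicated a relative error $\exp(-c\sqrt{\log n\log\log n})$. We reduce this error to
$$
\exp\bigl(-c(\log n)^{3/5}(\log\log n)^{2/5}\bigr)
$$
for all values of the parameters, and to
$$
\exp\bigl(-c(\log n)^{2/3}(\log\log n)^{1/3}\bigr)
$$
outside a set of parameters which has Hausdorff dimension zero on every ray. The same estimates hold in the positive definite case $t<0$. The proofs use the recently established zero-free half-plane for the Riemann zeta function, although the exponent $3/5$ does not depend on it. For $t>0$ we also obtain a power saving for the Abel means of the counting functions, with an exponent that is optimal for $t\leq1/8$.
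\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Introduction}
Matrices built from greatest common divisors and least common multiples have been studied since the work of Smith \cite{Smith}. This paper concerns the infinite matrix
\begin{equation}
E=E(\rho,t)=\left\{\frac{[n,m]^t}{(nm)^{(\rho+t)/2}}\right\}_{n,m=1}^\infty
\label{a1}
\end{equation}
acting on $\ell^2(\bbN)$, where $[n,m]$ is the least common multiple of $n$ and $m$. The diagonal and the first column of $E$ show that it can be compact only if $\rho>0$ and $\rho-t>1$. For $t=0$ it has rank one. We therefore assume throughout that
\begin{equation}
\rho>0,\qquad \rho-t>1,\qquad t\neq0,
\label{a2}
\end{equation}
and we set
$$
\alpha=\rho-t,\qquad \beta=\min\{\rho,\alpha\},\qquad \delta=\min\{\abs{t},\alpha\}.
$$
The leading term of the eigenvalue asymptotics of $E$ is known in the whole range \eqref{a2}. Our subject is the remainder.

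\subsection{Background}
Let $\lambda_n^+(E)$ and $\lambda_n^-(E)$, $n\geq1$, be the positive eigenvalues of $E$ and of $-E$, in non-increasing order and repeated according to multiplicity. The following theorem is due to Hilberdink and Pushnitski.

\begin{theorem}\cite[Theorem 1.1]{HP1}, \cite[Theorems 1.2, 1.3]{HP2}\label{thm.HP}
Assume \eqref{a2}. Then $E$ is compact and self-adjoint, with a trivial kernel. It is positive definite if $t<0$ and has infinitely many eigenvalues of each sign if $t>0$. For some $\varkappa=\varkappa(\rho,t)>0$,
$$
\lambda_n^\pm(E)=\frac{\varkappa}{n^\beta}(1+o(1)),\quad n\to\infty.
$$
\end{theorem}
Here and below, only the sign $+$ in $\lambda_n^\pm(E)$ is to be taken when $t<0$.

The best remainder estimate known to us comes from the same papers. As outlined in \cite[Section 5]{HP2}, a theorem of Balazard on Beurling integers allows one to replace $o(1)$ by
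\begin{equation}
\calO\bigl(\exp(-c\sqrt{\log n\log\log n})\bigr).
\label{a3}
\end{equation}
That argument uses only the closeness of certain Beurling primes to the ordinary primes. For general Beurling systems with a power saving in the prime number theorem, the shape \eqref{a3} cannot be improved \cite{BDV}.

It is also explained in \cite{HP2} that the zeros of the Riemann zeta function affect the remainder. We shall use the following recent result.

\begin{theorem}\cite{OAI1}\label{thm.Q}
The function $\zeta(s)$ has no zeros in the half-plane $\Re s>7/8$.
\end{theorem}
For Theorems~\ref{thm.A} and \ref{thm.B} below, any number less than $1$ would serve in place of $7/8$. A proof with $599/600$ is given in \cite{Ji}.

\subsection{Main result}
Our first theorem covers all parameters.

\begin{theorem}\label{thm.A}
Assume \eqref{a2}. Then for some $c=c(\rho,t)>0$,
$$
\lambda_n^\pm(E)=\frac{\varkappa}{n^\beta}\Bigl(1+\calO\bigl(e^{-c(\log n)^{3/5}(\log\log n)^{2/5}}\bigr)\Bigr),\quad n\to\infty.
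$$
\end{theorem}

The exponent $3/5$ is the familiar limit of the Vinogradov--Korobov method. The next theorem passes this limit for all parameters outside a very thin set.

\begin{theorem}\label{thm.B}
Let $(\rho_0,t_0)$ satisfy \eqref{a2}. On the ray
$$
\{(\rho,t)=(y\rho_0,yt_0):\ y>1/(\rho_0-t_0)\}
$$
there is a set of Hausdorff dimension zero outside which, for some $c=c(\rho,t)>0$,
\begin{equation}
\lambda_n^\pm(E)=\frac{\varkappa}{n^\beta}\Bigl(1+\calO\bigl(e^{-c(\log n)^{2/3}(\log\log n)^{1/3}}\bigr)\Bigr),\quad n\to\infty.
\label{a4}
\end{equation}
In particular, \eqref{a4} holds for almost every $(\rho,t)$ in the range \eqref{a2}.
\end{theorem}

Finally we consider the Abel means of the eigenvalue counting functions,
$$
\calH^\pm(x)=\sum_{n=1}^\infty\exp\bigl(-\lambda_n^\pm(E)^{-1/\beta}/x\bigr),\quad x\to\infty .
$$
Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$, so that $\frac12\leq\Theta\leq\frac78$.

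\begin{theorem}\label{thm.C}
Assume \eqref{a2} and $t>0$.
\begin{enumerate}[\rm (i)]
\item If $0<\mu<\min\{t,1-\Theta\}$, then $\calH^\pm(x)=\varkappa^{1/\beta}x+\calO(x^{1-\mu})$.
\item If $\mu>\min\{t,\frac12\}$, then $\calH^+(x)-\calH^-(x)$ is not $\calO(x^{1-\mu})$, and the relation $\lambda_n^\pm(E)=\varkappa n^{-\beta}(1+\calO(n^{-\mu}))$ fails for at least one sign.
\end{enumerate}
\end{theorem}

\textbf{Discussion:}
\begin{enumerate}
\item
The papers \cite{OAI1,Ji} are preprints, so we keep track of where Theorem~\ref{thm.Q} is used. Without it, our proof gives Theorem~\ref{thm.A} with $(\log\log n)^{-1/5}$ in place of $(\log\log n)^{2/5}$, which already improves on \eqref{a3}. Theorem~\ref{thm.B} uses Theorem~\ref{thm.Q}; Theorem~\ref{thm.C} does not.
\item
The proof of Theorem~\ref{thm.A} follows the method that Balazard and Tenenbaum \cite{BT} applied to Euler's totient function; see Section~\ref{sec.g}. Theorem~\ref{thm.B} needs a different argument, which is the main novelty of this paper.
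\item
The exponents in the two parts of Theorem~\ref{thm.C} agree for $t\leq1/8$, and for all $t>0$ under the Riemann hypothesis.
\item
One would like a remainder $\calO(n^{-\mu})$ for the eigenvalues themselves, and Theorem~\ref{thm.C} suggests the range $\mu<\min\{t,\frac12\}$. We have neither proved nor disproved this for any $\mu$ in that range. The difficulty lies in very short exponential sums rather than in the zeros of $\zeta$. We return to this point in Section~\ref{sec.g}.
\end{enumerate}

\subsection{Notation}
We write $\bbN_0=\bbN\cup\{0\}$, $j\wedge k=\min\{j,k\}$ and $e(x)=e^{2\pi ix}$. The distance from $x\in\bbR$ to the nearest integer is $\norm{x}$. The letter $p$ denotes a prime. The complex variable is $s=\sigma+iT$, and for large $T$ we put $L=\log T$. The relation $f\ll g$ means $f=\calO(g)$, and $f\asymp g$ means $f\ll g\ll f$. The positive constants $c$ and $C$ may change from line to line. Unless stated otherwise, constants may depend on $\rho$ and $t$.

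\section{The strategy of proof}\label{sec.b}

Let $E_p$ be the submatrix of $E$ formed by the indices $n=p^j$, $m=p^k$:
\begin{equation}
E_p=\bigl\{a^{(j+k)/2}(q/a)^{j\wedge k}\bigr\}_{j,k\in\bbN_0},\qquad a=p^{-\alpha},\quad q=p^{-\rho}.
\label{b1}
\end{equation}
We take the following facts from \cite[Lemma 2.1]{HP2} for $t>0$ and from \cite[Lemmas 3.2, 3.3]{HP1} for $t<0$. The operator $E_p$ is compact and has a trivial kernel. Its largest eigenvalue is $\lambda_0(E_p)=1+\calO(p^{-\alpha})$. The other eigenvalues $\lambda_1(E_p),\lambda_2(E_p),\dots$, which we list in order of non-increasing modulus, have the sign of $-t$, and $\lambda_1(E_p)=\calO(p^{-\beta})$.

Deleting the first $k$ rows and columns of $E_p$ leaves $q^kE_p$. As in \cite{HP2}, interlacing therefore gives, for either sign of $t$ and all $p$,
\begin{equation}
\abs{\lambda_{k+1}(E_p)}\leq p^{-\rho k}\abs{\lambda_1(E_p)},\quad k\geq0.
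\label{b2}
\end{equation}

\begin{theorem}\cite[Theorem 4.1]{HP1}\label{thm.prod}
Assume \eqref{a2}. The eigenvalues of $E$, with multiplicities, can be enumerated (not monotonically) as
$$
\lambda_n(E)=\prod_p\lambda_{k_p}(E_p),\qquad n=\prod_pp^{k_p}.
$$
\end{theorem}

Thus we have to count the values of the positive multiplicative function
$$
\nu(n)=\abs{\lambda_n(E)/\lambda_1(E)}^{-1/\beta}.
$$
By \eqref{b2}, uniformly in $p$ and $k\geq1$,
\begin{equation}
\nu(p^k)\gg p^{1+(k-1)\rho/\beta}\geq p^k.
\label{b3}
\end{equation}
Our first step shows that the Beurling primes $\nu(p)$ depend analytically on $p$, and identifies the leading term of their deviation from $p$.

\begin{lemma}\label{lma.1}
For all large $p$ we have
\begin{equation}
\nu(p)=p\,e^{g(p)},\qquad g(z)=\delta^{-1}G(\delta\log z),
\label{b4}
\end{equation}
where $G$ is holomorphic in a right half-plane, is real on the real axis, and satisfies
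\begin{equation}
G(v)=be^{-v}+\calO(e^{-(1+\gamma)\Re v})
\label{b5}
\end{equation}
with some $b\neq0$ and $\gamma>0$. The function $G$ depends only on the ratio $t/\rho$.
\end{lemma}

This allows us to find cancellation in the sums
$$
S(P,T)=\max_{P\leq P'\leq2P}\Bigl|\sum_{P<p\leq P'}\nu(p)^{-iT}\Bigr|,\qquad
S_0(P,T)=\max_{P\leq P'\leq2P}\Bigl|\sum_{P<p\leq P'}p^{-iT}\Bigr|.
$$
Here and below $P$ is a power of $2$. We call a function $\eta(T)$ \emph{admissible} if there are $c,C>0$ such that for all large $T$,
\begin{equation}
S(P,T)+S_0(P,T)\leq L^CP^{1-c\eta(T)},\qquad 1\leq P\leq T^{2/\delta}.
\label{b6}
\end{equation}
We use three functions $\eta_i$, each paired with a function $\calR_i$:
\begin{align*}
\eta_1(T)&=L^{-2/3}(\log L)^{-1/3}, & \calR_1(x)&=(\log x)^{3/5}(\log\log x)^{-1/5},\\
\eta_2(T)&=L^{-2/3}(\log L)^{2/3}, & \calR_2(x)&=(\log x)^{3/5}(\log\log x)^{2/5},\\
\eta_3(T)&=L^{-1/2}(\log L)^{1/2}, & \calR_3(x)&=(\log x)^{2/3}(\log\log x)^{1/3}.
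\end{align*}

\begin{lemma}\label{lma.2}
The functions $\eta_1$ and $\eta_2$ are admissible for all $(\rho,t)$ satisfying \eqref{a2}.
\end{lemma}

\begin{lemma}\label{lma.3}
On each ray as in Theorem~\ref{thm.B}, the set of $(\rho,t)$ for which $\eta_3$ is not admissible has Hausdorff dimension zero.
\end{lemma}

Let $\chi_\pm$ be the multiplicative functions with $\chi_\pm(p^k)=\pm1$ for all $k\geq1$. Thus $\chi_+=1$, and $\chi_-(n)=\sign\lambda_n(E)$ when $t>0$. Put
$$
M_\pm(x)=\sum_{\nu(n)\leq x}\chi_\pm(n),\qquad
A_+=\prod_p\Bigl(1-\frac1p\Bigr)\sum_{k=0}^\infty\frac1{\nu(p^k)}>0,\qquad A_-=0.
$$

\begin{lemma}\label{lma.4}
If $\eta_i$ is admissible, then $M_\pm(x)=A_\pm x+\calO(xe^{-c\calR_i(x)})$ for some $c>0$.
\end{lemma}

The assertions about $\eta_1$ in Lemmas~\ref{lma.2} and \ref{lma.4} are proved without Theorem~\ref{thm.Q}.

Sections~\ref{sec.c}, \ref{sec.d} and \ref{sec.e} contain the proofs of Lemmas~\ref{lma.1}, \ref{lma.2} and \ref{lma.3}. In Section~\ref{sec.f} we prove Lemma~\ref{lma.4} and the three theorems. In Section~\ref{sec.g} we apply the same lemmas to Euler's function.

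\section{Proof of Lemma~\ref{lma.1}}\label{sec.c}

\subsection{The determinant of $E_p$}
We describe the eigenvalues of $E_p$ through the zeros of an explicit entire function. For $t=-1$, a description of this kind was found earlier by Hilberdink; see the remark after \cite[Lemma 3.3]{HP1}.

By \eqref{b2}, $E_p$ is trace class. Hence $\det(I-zE_p)=1+\sum_{m\geq1}(-z)^me_m$, where $e_m$ is the sum of the principal minors of order $m$. Put $y=q/a$. By row reduction, the minor with indices $j_1<\dots<j_m$ equals
$$
a^{j_1+\dots+j_m}\,y^{j_1}(y^{j_2}-y^{j_1})\cdots(y^{j_m}-y^{j_{m-1}}).
$$
We sum over $j_1\geq0$ and over the gaps $j_i-j_{i-1}\geq1$. The sum factorises. The variable $j_1$ contributes $(1-q^m)^{-1}$. The gap $j_i-j_{i-1}$ contributes, with $l=m-i$,
$$
\sum_{d=1}^\infty\bigl(q^{(l+1)d}-(aq^l)^d\bigr)=\frac{q^l(q-a)}{(1-q^{l+1})(1-aq^l)}.
$$
It follows that
$$
e_m=(q-a)^{m-1}c_m,\qquad
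c_m=\frac{q^{(m-1)(m-2)/2}}{\prod_{l=1}^m(1-q^l)\prod_{l=0}^{m-2}(1-aq^l)}.
$$

\subsection{The first two eigenvalues}
Now regard $(a,q)$ as a point near the origin in $\bbC^2$, and write $\calO_2$ for $\calO(\abs a^2+\abs q^2)$. We have $c_1=1+q+\calO_2$, $c_2=1+q+a+\calO_2$ and $c_3=q+\calO_2$. The two series below are holomorphic in all variables, and for bounded $z$ and $w$,
\begin{align*}
1+\sum_{m\geq1}(-z)^m(q-a)^{m-1}c_m&=1-(1+q)z+(q-a)z^2+\calO_2,\\
q-a+\sum_{m\geq1}(-w)^mc_m&=w^2-w+q(1-w+w^2-w^3)+a(w^2-1)+\calO_2.
\end{align*}
The first is the determinant. The second is $q-a$ times the determinant at $z=w/(q-a)$. By the implicit function theorem they have holomorphic roots
$$
z(a,q)=1-a+\calO_2,\qquad w(a,q)=1+\calO_2,
$$
which are real for real $a,q$. For $a=0$ the first series equals $\prod_{k\geq0}(1-zq^k)$ by Euler's identity, so $z(0,q)=w(0,q)=1$. Therefore $V=\log(w/z)$ is divisible by $a$, and
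$$
V(a,q)=a\bigl(1+\calO(\abs a+\abs q)\bigr).
$$

Return to $a=p^{-\alpha}$, $q=p^{-\rho}$ with $p$ large. Then $1/z$ and $(q-a)/w$ are eigenvalues of $E_p$. The first tends to $1$, so it is $\lambda_0(E_p)$. We have $\abs{q-a}=p^{-\beta}(1-p^{-\abs t})$, whereas $\lambda_k(E_p)=\calO(p^{-\beta-\rho})$ for $k\geq2$ by \eqref{b2}. So the second is $\lambda_1(E_p)$. Consequently
$$
\beta\log\nu(p)=\beta\log p-\log(1-p^{-\abs t})+V(p^{-\alpha},p^{-\rho}).
$$
This is \eqref{b4} with
$$
G(v)=\frac\delta\beta\Bigl(-\log\bigl(1-e^{-v\abs t/\delta}\bigr)+V\bigl(e^{-v\alpha/\delta},e^{-v\rho/\delta}\bigr)\Bigr).
$$
This function is unchanged when $\rho$ and $t$ are multiplied by the same positive number. It satisfies \eqref{b5} with $b=\delta/\beta$ if $\abs t\neq\alpha$, and with $b=2\delta/\beta$ if $\abs t=\alpha$. The proof of Lemma~\ref{lma.1} is complete.

\section{Proof of Lemma~\ref{lma.2}}\label{sec.d}

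We put $F=TP^{-\delta}$, which is the order of magnitude of $Tg(z)$ on $[P,2P]$. When $F$ is small we compare $S$ with $S_0$. When $F$ is large we combine Vaughan's identity with Vinogradov's method, as in \cite{BT} and \cite[Section 4]{MRSTT}.

\subsection{Comparison with the ordinary primes}
Set $\eta_0(T)=1$ if Theorem~\ref{thm.Q} is used, and $\eta_0(T)=\eta_1(T)$ otherwise. For some $c>0$ and all large $T$,
\begin{equation}
\zeta(s)\neq0,\quad \zeta(s)^{\pm1}\ll T^{1/4},\quad \frac{\zeta'}{\zeta}(s)\ll L\qquad\text{if }\sigma\geq1-c\eta_0(T).
\label{d1}
\end{equation}
For $\eta_0=\eta_1$ this is the Vinogradov--Korobov theorem \cite[Theorem 8.29]{IK}, together with the convexity bound. For $\eta_0=1$ it follows from Theorem~\ref{thm.Q} by Littlewood's argument \cite[Section 14.2]{Titchmarsh}. That argument gives the bounds \eqref{d1} in every fixed half-plane $\sigma\geq\sigma_*>\Theta$.

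Let $2\leq y\leq2T^{2/\delta}$. Apply Perron's formula, truncated at height $T/2$, to $-\frac{\zeta'}{\zeta}(w+iT)$, and move the contour to $\Re w=1-c\eta_0(T)$ with $c$ small. No pole is crossed, and we obtain
$$
\sum_{n\leq y}\Lambda(n)n^{-iT}\ll L^2\bigl(y^{1-c\eta_0(T)}+y/T\bigr),
$$
where $\Lambda$ is the von Mangoldt function. Here $1/T\ll y^{-\delta/2}$. Also, the total variation of $e^{-iTg(z)}$ on $[P,2P]$ is $\calO(F)$ for large $P$. Partial summation now gives, for $P\leq T^{2/\delta}$,
\begin{equation}
S_0(P,T)\ll L^2P^{1-c\eta_0(T)},\qquad S(P,T)\ll(1+F)L^2P^{1-c\eta_0(T)}.
\label{d2}
\end{equation}

\subsection{Sums over integers}
We use the classical estimates in the following form.

\begin{proposition}\label{prp.vin}
Let $K\geq2$, $X\geq2$ and $H\geq1$. Let $f$ be a smooth real function on an interval $I\subset[X,2X]$ such that
$$
K^{-j}H\leq\frac{x^j}{j!}\abs{f^{(j)}(x)}\leq K^jH,\qquad x\in I,\quad 1\leq j\leq11+10\frac{\log H}{\log X}.
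$$
Then, with an absolute $c>0$ and an implied constant depending only on $K$,
$$
\sum_{n\in I}e(f(n))\ll X\Bigl(H^{-1/2}+\exp\Bigl(-c\frac{\log^3X}{\log^2(XH)}\Bigr)\Bigr).
$$
\end{proposition}

For $H\geq X^4$ this is Vinogradov's estimate as stated in \cite[Lemma 4.1]{MRSTT}. The additional hypothesis made there, $(\log K)\log^2H<10^{-3}\log^3X$, can be dropped, because our bound is trivial when it fails. For smaller $H$ one uses van der Corput's tests \cite[Theorems 5.9, 5.13]{Titchmarsh}. The second derivative test gives $\calO(X^{3/4}+XH^{-1/2})$ for $H\leq X^{3/2}$, and the fifth derivative test gives $\calO(X^{119/120})$ for $X^{3/2}\leq H\leq X^4$.

\subsection{Sums over primes}
Suppose that $\log P\geq L^{2/3}$ and $F\geq1$. We claim that
\begin{equation}
S(P,T)\ll L^4P\bigl(F^{-1/8}+\calE\bigr),\qquad \calE=\exp(-cL^{-2}\log^3P).
\label{d3}
\end{equation}
Since $\log P\leq L/\delta$, any fixed negative power of $P$ can be absorbed into $\calE$ by decreasing $c$.

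Put $g_j(z)=z^jg^{(j)}(z)/j!$, so that $zg_j'=jg_j+(j+1)g_{j+1}$. By \eqref{b5} and Cauchy's estimates, for $z\in[P,2P]$ and $j\geq1$,
\begin{equation}
g_j(z)\ll2^jP^{-\delta},\qquad
zg_j'(z)=-b\binom{-\delta}{j}z^{-\delta}+\calO\bigl(j2^jP^{-\delta-\gamma\delta}\bigr).
\label{d4}
\end{equation}
We shall apply Proposition~\ref{prp.vin} only with $P^{1/3}\ll X\ll P$ and $H\ll T$. So we need only $j\ll L/\log P\leq(\log P)^{1/2}$, and then $2^j=P^{o(1)}$. As $\abs{\binom{-\delta}{j}}\asymp j^{\delta-1}$ and $b\neq0$, for these $j$ we have
\begin{equation}
\abs{zg_j'(z)}\asymp j^{\delta-1}P^{-\delta}.
\label{d5}
\end{equation}

Let $\psi(z)=-\frac{T}{2\pi}(\log z+g(z))$. We apply Vaughan's identity \cite[Proposition 13.4]{IK}, with both parameters equal to $P^{1/3}$, to $\sum_{P<n\leq P'}\Lambda(n)e(\psi(n))$. It bounds this sum by a constant multiple of
$$
\Sigma_1=\log P\sum_{m\leq P^{2/3}}\ \max_{I\subset[P/m,2P/m]}\Bigl|\sum_{n\in I}e(\psi(mn))\Bigr|
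$$
plus $\calO(\log P)$ terms of the form
$$
\Sigma_2=\Bigl|\sum_{\substack{M<m\leq2M,\ N<n\leq2N\\ P<mn\leq P'}}a_mb_n\,e(\psi(mn))\Bigr|.
$$
Here $M,N\gg P^{1/3}$, $MN\asymp P$, $\sum\abs{a_m}^2\ll M\log^3P$ and $b_n\ll\log P$.

In $\Sigma_1$ the phase $f(x)=\psi(mx)$ satisfies
$$
\frac{x^j}{j!}f^{(j)}(x)=-\frac T{2\pi}\Bigl(\frac{(-1)^{j-1}}{j}+g_j(mx)\Bigr).
$$
By \eqref{d4}, Proposition~\ref{prp.vin} applies with $H=T$ and a fixed $K$. Thus $\Sigma_1\ll L^2P(T^{-1/2}+\calE)$.

For $\Sigma_2$, the Cauchy--Schwarz inequality gives
$$
\Sigma_2^2\ll ML^5\sum_{N<n_1,n_2\leq2N}\Bigl|\sum_me\bigl(\psi(mn_1)-\psi(mn_2)\bigr)\Bigr|,
$$
where $m$ runs over a subinterval of $[M,2M]$ on which $mn_1,mn_2\in[P,2P]$. There are $\calO(N+N^2F^{-1/2})$ pairs with $\abs{n_1-n_2}\leq NF^{-1/2}$, and we estimate these trivially. For the other pairs let $f(x)=\psi(xn_1)-\psi(xn_2)$. The logarithms contribute only a constant to $f$. By \eqref{d5} and the mean value theorem,
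$$
\frac{x^j}{j!}\abs{f^{(j)}(x)}=\frac T{2\pi}\abs{g_j(xn_1)-g_j(xn_2)}\asymp j^{\delta-1}F\,\frac{\abs{n_1-n_2}}{N}.
$$
So Proposition~\ref{prp.vin} applies with $H=F\abs{n_1-n_2}/N\geq F^{1/2}$, and
$$
\Sigma_2^2\ll L^5P^2\bigl(N^{-1}+F^{-1/4}+\calE\bigr).
$$
Removing the higher prime powers, and then the weight $\log p$ by partial summation, we obtain \eqref{d3}.

\subsection{Putting this together}
With $c$ as in \eqref{d2}, use \eqref{d2} if $F\leq P^{c\eta_0(T)/2}$ and \eqref{d3} otherwise. With a new $c>0$, this gives
\begin{equation}
S(P,T)\ll L^4P\bigl(P^{-c\eta_0(T)}+P^{-c(\log P/L)^2}\bigr),\qquad \exp(L^{2/3})\leq P\leq T^{2/\delta}.
\label{d6}
\end{equation}
Take $\eta=\eta_1$ with $\eta_0=\eta_1$, or $\eta=\eta_2$ with $\eta_0=1$. If $P^{\eta(T)}\leq L$, then \eqref{b6} is trivial. Otherwise $\log P\geq L^{2/3}(\log L)^{1/3}$, so that $(\log P/L)^2\geq\eta_2(T)\geq\eta(T)$. Then \eqref{b6} follows from \eqref{d2} and \eqref{d6}. The proof of Lemma~\ref{lma.2} is complete.

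\section{Proof of Lemma~\ref{lma.3}}\label{sec.e}

\subsection{The set-up}
If $T=P^u$ with $u$ large, then \eqref{d6} saves a factor $P^{c/u^2}$. We shall save $P^{c/u}$ for most parameters, uniformly in $T$.

Vinogradov's mean value theorem limits the number of points at which a Weyl sum is large. This principle has been used to obtain metric bounds for Weyl sums of fixed degree, see Wooley \cite{Wooley} and Chen and Shparlinski \cite{CS}. In our problem the degree is almost as large as $\log P$, and the constant in the mean value theorem is too big for a direct count. We therefore add together $u$ bad phases at a time. The resulting Weyl sums are still fairly large, and we show that they are all well separated. This produces enough large values to overcome the constant.

Fix a ray. By Lemma~\ref{lma.1} the function $G$ is then fixed, and the points of the ray are parametrised linearly by the value of $\delta$. We denote this variable by $\theta$. Write $g_\theta(z)=\theta^{-1}G(\theta\log z)$, and let $S_\theta(P,T)$ be the sum $S(P,T)$ formed with $pe^{g_\theta(p)}$ in place of $\nu(p)$. It suffices to consider $\theta$ in an interval
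$$
I_0=[\theta_0,\theta_1],\qquad \theta_1=(1+\gamma/2)\theta_0,\quad\theta_0>0,
$$
since countably many such intervals cover $(0,\infty)$. Put $\gamma_1=\gamma\theta_0/3$. By \eqref{b5} and Cauchy's estimates, for $\theta\in I_0$, large $P$, and complex $z$ within distance $P/2$ of $[P,2P]$,
\begin{equation}
g_\theta(z)=b\theta^{-1}z^{-\theta}+r(z,\theta),\qquad \abs r+\abs{\partial_\theta r}\ll P^{-\theta_1-\gamma_1}.
\label{e1}
\end{equation}

\begin{lemma}\label{lma.cover}
Let $0<d\leq1$. There are positive constants $c_1$, $A$, $u_0$, depending only on $G$, $I_0$ and $d$, with the following property. Let $X$ be large, let $\calL=\log X$, and suppose that
\begin{equation}
\log P\geq A\sqrt{\calL\log\calL},\qquad u:=\lceil\calL/\log P\rceil\geq u_0.
\label{e2}
\end{equation}
Put $\ell=P^{-c_1/u}$ and $\eps=\ell^{d/2}$. Then the set
$$
B(P,X)=\{\theta\in I_0:\ S_\theta(P,T)\geq3\eps P\text{ for some }T\in[X,2X]\}
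$$
can be covered by intervals $I_i$ with $\sum_i\abs{I_i}^d\ll\calL^{-3}$.
\end{lemma}

In the proof we first choose $u_0\geq100$ large and $c_1\leq d/8$ small, then $A$ large, and finally let $X$ be large. The constants $C$ do not depend on $c_1$ or $A$. We have $P^{u-1}<X\leq P^u$ and $u\leq2\calL/\log P$. So \eqref{e2} gives
\begin{equation}
\calL^u\leq P^{2/A^2},\qquad \ell\leq\eps\leq\calL^{-c_1dA^2/4}\leq\calL^{-4}.
\label{e3}
\end{equation}
In particular, a factor $\calL^{Cu}$ is at most a small power of $P$ when $A$ is large.

We set
$$
N=\lfloor P^{9/10}\rfloor,\qquad k=20u\leq\calL.
$$
For a pair $w=(T,\theta)\in[X,2X]\times I_0$ let $\psi_w(z)=-\frac T{2\pi}(\log z+g_\theta(z))$. For $z_0\in[P,2P]$, Cauchy's estimates give
\begin{equation}
\abs{\psi_w^{(j)}(z_0)}/j!\ll X(2/P)^j,\quad j\geq1.
\label{e4}
\end{equation}

\subsection{Large values of Weyl sums}
We say that $\xi,\xi'\in\bbR^k$ are \emph{separated} if $\norm{\xi_j-\xi_j'}\geq N^{-j}$ for some $j$. The next proposition holds for all integers $k,N\geq2$.

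\begin{proposition}\label{prp.lv}
For every $\omega>0$ there are $C_1\in\bbN$ and $C_2>0$, depending only on $\omega$, with the following property. Let $m=C_1k^2$, let $\abs{a_n}\leq1$, and let $\Omega\subset\bbR^k$ be a set of pairwise separated points. Then
$$
\sum_{\xi\in\Omega}\Bigl|\frac1N\sum_{n=1}^Na_ne(\xi_1n+\dots+\xi_kn^k)\Bigr|^{2m}\leq k^{C_2k^3}N^{\omega k^2}.
$$
\end{proposition}

\begin{proof}
Let $J_{m,k}(N)$ be the number of solutions of $\sum_{i=1}^m(x_i^j-y_i^j)=0$, $1\leq j\leq k$, in integers from $[1,N]$. The classical explicit form of Vinogradov's mean value theorem \cite[Chapter VI]{Karatsuba}, with $C_1k$ iterations, gives
$$
J_{m,k}(N)\leq k^{Ck^3}N^{2m-\frac12k(k+1)(1-(1-1/k)^{C_1k})},
$$
where $C$ depends only on $C_1$. If $e^{-C_1}\leq\omega$, the exponent of $N$ is at most $2m-\frac12k(k+1)+\omega k^2$.

The $m$-th power of the sum over $n$ is a trigonometric polynomial $\sum_hc(h)e(h\cdot\xi)$, with $1\leq h_j\leq mN^j$ and $\sum\abs{c(h)}^2\leq J_{m,k}(N)$. By the multidimensional large sieve inequality \cite[Theorem 1]{Huxley},
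$$
\sum_{\xi\in\Omega}\Bigl|\sum_hc(h)e(h\cdot\xi)\Bigr|^2\leq\prod_{j=1}^k\bigl((mN^j)^{1/2}+N^{j/2}\bigr)^2\sum_h\abs{c(h)}^2.
$$
The product is at most $(4m)^kN^{k(k+1)/2}$, and the result follows.
\end{proof}

\subsection{Sums of phases are separated}
Fix $z_0\in[P,2P]$. For a tuple $\bw=(w_1,\dots,w_u)$ of pairs $w_i=(T_i,\theta_i')$ in $[X,2X]\times I_0$, define $\xi(\bw)\in\bbR^k$ by
$$
\xi_j(\bw)=\frac1{j!}\sum_{i=1}^u\psi_{w_i}^{(j)}(z_0).
$$

\begin{lemma}\label{lma.sep}
Let $U_1,\dots,U_u\subset I_0$ be intervals of length at most $\ell$, at mutual distances at least $\ell$. Let $\bw$ and $\bw'$ be tuples of pairs $(T_i,\vartheta_i)$ and $(T_i',\vartheta_i')$ belonging to $[X,2X]\times U_i$. If $\abs{\vartheta_i-\vartheta_i'}\geq X^{-1/2}$ for some $i$, then $\xi(\bw)$ and $\xi(\bw')$ are separated.
\end{lemma}

\begin{proof}
We recover the exponents from the Taylor coefficients by means of annihilating operators, as in Prony's method. Put
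$$
\Xi=\max_i\bigl(\abs{T_i-T_i'}+X\abs{\vartheta_i-\vartheta_i'}\bigr)\geq X^{1/2}
$$
and
$$
\Delta(z)=\sum_{i=1}^u\Bigl(T_i\bigl(\log z+g_{\vartheta_i}(z)\bigr)-T_i'\bigl(\log z+g_{\vartheta_i'}(z)\bigr)\Bigr).
$$
Suppose that the two points are not separated. For $u<j\leq k$, \eqref{e4} gives $\abs{\xi_j(\bw)-\xi_j(\bw')}\ll u2^u/P$, which is less than $1/2$ by \eqref{e3}. Hence the modulus of this difference equals its distance to the nearest integer, and so it is less than $N^{-j}$. It follows that
\begin{equation}
\abs{z_0^j\Delta^{(j)}(z_0)}\leq2\pi j!\,(2P/N)^j\leq\calL^{Cu}P^{(3u+1)/10},\qquad u+1\leq j\leq3u+1.
\label{e5}
\end{equation}

Let $D=z\,d/dz$ and $D_j=z^j(d/dz)^j=D(D-1)\cdots(D-j+1)$. Given a list $\calV$ of at most $2u-1$ points of $I_0$, consider the operator
$$
\calD=D\prod_{v\in\calV}(D+v)\,D_{u+1}.
$$
Since $(D+v)D_j=D_{j+1}+(j+v)D_j$, the operator $\calD$ is a linear combination of $D_{u+1},\dots,D_{3u+1}$. The moduli of its coefficients have sum at most $\calL^{Cu}$. So \eqref{e5} gives
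$$
\abs{\calD\Delta(z_0)}\leq\calL^{Cu}P^{(3u+1)/10}.
$$

We now compute $\calD\Delta(z_0)$ from \eqref{e1}. As $\calD$ is divisible by $D^2$, it annihilates $\log z$. The value of $\calD(\theta^{-1}z^{-\theta})$ at $z_0$ is $(-1)^u\Psi(\theta)$, where
$$
\Psi(\theta)=z_0^{-\theta}\prod_{j=0}^u(\theta+j)\prod_{v\in\calV}(v-\theta).
$$
The remaining part of $\Delta$ is $\sum_i\bigl(T_ir(z,\vartheta_i)-T_i'r(z,\vartheta_i')\bigr)$, which is $\calO(u\,\Xi P^{-\theta_1-\gamma_1})$ for $\abs{z-z_0}\leq P/2$. By Cauchy's estimates it contributes at most $\calL^{Cu}\Xi P^{-\theta_1-\gamma_1}$. Therefore
\begin{equation}
\Bigl|\sum_{i=1}^u\bigl(T_i\Psi(\vartheta_i)-T_i'\Psi(\vartheta_i')\bigr)\Bigr|\leq\calL^{Cu}P^{-\theta_1}Y,
\label{e6}
\end{equation}
where
$$
Y=P^{\theta_1+(3u+1)/10}+\Xi P^{-\gamma_1}.
$$

Fix $i$. First let $\calV$ consist of $\vartheta_i'$ and all $\vartheta_l,\vartheta_l'$ with $l\neq i$. Only the term $T_i\Psi(\vartheta_i)$ remains in \eqref{e6}, and $\abs{\Psi(\vartheta_i)}\gg P^{-\theta_1}\ell^{2u}\abs{\vartheta_i-\vartheta_i'}$. Hence
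\begin{equation}
X\abs{\vartheta_i-\vartheta_i'}\leq\calL^{Cu}\ell^{-2u}Y.
\label{e7}
\end{equation}

Next remove $\vartheta_i'$ from $\calV$. The sum in \eqref{e6} becomes $T_i\Psi(\vartheta_i)-T_i'\Psi(\vartheta_i')$. On $U_i$ we now have $\abs\Psi\gg P^{-\theta_1}\ell^{2u}$ and, by \eqref{e3}, $\abs{\Psi'/\Psi}\ll\log P+u/\ell\ll u/\ell$. Since $\abs{\vartheta_i-\vartheta_i'}\leq\ell$, it follows that
$$
\abs{\Psi(\vartheta_i')/\Psi(\vartheta_i)-1}\leq e^{Cu}\abs{\vartheta_i-\vartheta_i'}/\ell.
$$
Dividing \eqref{e6} by $\abs{\Psi(\vartheta_i)}$ and using \eqref{e7}, we obtain $\abs{T_i-T_i'}\leq\calL^{Cu}\ell^{-3u}Y$.

These estimates hold for every $i$, and $\ell^{-3u}=P^{3c_1}$. If $c_1\leq\gamma_1/12$ and $A$ is large, then \eqref{e3} gives $\Xi\leq P^{\gamma_1/2}Y$. The term containing $\Xi$ on the right can be absorbed into the left side. For large $u_0$ we conclude that
$$
\Xi\leq2P^{\gamma_1/2+\theta_1+(3u+1)/10}<P^{(u-1)/2}<X^{1/2},
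$$
which is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lma.cover}}
\emph{Step 1: the covering.}
Cut $I_0$ into consecutive intervals of length $\ell$, the last one possibly shorter. Put $R=\lceil X^{d/4}\rceil$ and $K=\lceil2u/\eps\rceil$. Call an interval \emph{heavy} if it contains $R$ points of $B(P,X)$ at mutual distances at least $X^{-1/2}$.

The part of $B(P,X)$ in any other interval is covered by at most $R$ intervals of length $2X^{-1/2}$. Since $\ell^{-1}\leq X^{d/8}$, all these contribute $\calO(\ell^{-1}RX^{-d/2})=\calO(X^{-d/8})$ to $\sum\abs{I_i}^d$. If there are fewer than $2K$ heavy intervals, they contribute $\calO(K\ell^d)=\calO(u\eps)=\calO(\calL^{-3})$, and we are done.

Suppose then that there are at least $2K$ heavy intervals. Taking every second one, we obtain $K$ of them at mutual distances at least $\ell$. From the $i$-th of these we get a set $\calB_i$ of $R$ pairs $w=(T,\theta)$, with $S_\theta(P,T)\geq3\eps P$ and with the values of $\theta$ at least $X^{-1/2}$ apart. We shall derive a contradiction.

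\emph{Step 2: passing to polynomials.}
Consider the blocks $(z_0,z_0+N]\subset(P,2P]$ with $z_0=P,P+N,P+2N,\dots$. There are at most $P/N$ of them. Every interval $(P,P']$ consists of some blocks and at most $N\leq\eps P$ further integers. By averaging over $w$, we find one block for which
$$
\frac1{KR}\sum_{i=1}^K\sum_{w\in\calB_i}\Bigl|\sum_{z_0<p\leq z_0+N}e(\psi_w(p))\Bigr|\geq2\eps N.
$$
Let $\pi_w(n)=\sum_{j=1}^k\psi_w^{(j)}(z_0)n^j/j!$. By \eqref{e4}, for $1\leq n\leq N$,
$$
\psi_w(z_0+n)-\psi_w(z_0)-\pi_w(n)\ll X(2N/P)^k\leq(2^{20}/P)^u=o(\eps).
$$
So we may replace $\psi_w(p)$ by $\pi_w(p-z_0)$ if we also replace $2\eps$ by $\eps$. Choose unimodular numbers $c_w$ that make the resulting inner sums non-negative, and put
$$
F_i(n)=\frac1R\sum_{w\in\calB_i}c_w\,e(\pi_w(n)).
$$
Then $\abs{F_i}\leq1$ and, dropping the condition that $z_0+n$ is prime,
\begin{equation}
\frac1N\sum_{n=1}^N\frac1K\sum_{i=1}^K\abs{F_i(n)}\geq\eps.
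\label{e8}
\end{equation}

\emph{Step 3: adding the phases.}
Let $y_1,\dots,y_K\in[0,1]$. The sum of $y_{i_1}\cdots y_{i_u}$ over ordered tuples of distinct indices is at least $(\sum_iy_i-u)_+^u$, as one sees by summing over one index at a time. Apply this with $y_i=\abs{F_i(n)}$ and average over $n$. There are at most $K^u$ tuples, and $u/K\leq\eps/2$. By \eqref{e8} and Jensen's inequality, some tuple of distinct indices, which we relabel as $1,\dots,u$, satisfies
$$
\frac1N\sum_{n=1}^N\abs{F_1(n)\cdots F_u(n)}\geq(\eps/2)^u.
$$
Choose unimodular $a_n$ with $a_nF_1(n)\cdots F_u(n)\geq0$, and expand the product. This gives
\begin{equation}
(\eps/2)^u\leq\frac1{R^u}\sum_{\bw\in\calB_1\times\dots\times\calB_u}\Bigl|\frac1N\sum_{n=1}^Na_ne\bigl(\xi_1(\bw)n+\dots+\xi_k(\bw)n^k\bigr)\Bigr|.
\label{e9}
\end{equation}

\emph{Step 4: the contradiction.}
By Lemma~\ref{lma.sep}, the $R^u$ points $\xi(\bw)$ are pairwise separated. Apply H\"older's inequality to \eqref{e9}, followed by Proposition~\ref{prp.lv} with $\omega=10^{-4}d$. We find
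$$
(\eps/2)^{2mu}\leq R^{-u}k^{C_2k^3}N^{\omega k^2},\qquad m=400C_1u^2.
$$
Here $R^u\geq P^{du(u-1)/4}\geq P^{du^2/5}$ and $N^{\omega k^2}\leq P^{du^2/25}$. By \eqref{e3}, for large $A$,
$$
k^{C_2k^3}\leq(\calL^u)^{8000C_2u^2}\leq P^{du^2/25}.
$$
Hence $(\eps/2)^{800C_1u^3}\leq P^{-du^2/10}$, that is,
$$
\eps\leq2P^{-d/(8000C_1u)}.
$$
The constant $C_1$ depends only on $d$, so we may assume that $c_1\leq1/(8000C_1)$. Then $\eps\leq2P^{-c_1d/u}=2\eps^2$. Thus $\eps\geq1/2$, contrary to \eqref{e3}. This proves Lemma~\ref{lma.cover}.

\subsection{Putting this together}
Fix $d$, and let $X=2^h$, $h\in\bbN$. For each large $h$ there are at most $h$ values of $P$ satisfying \eqref{e2}, and $\sum_hh\cdot h^{-3}<\infty$. So by Lemma~\ref{lma.cover}, the set of $\theta$ belonging to infinitely many $B(P,X)$ has $d$-dimensional Hausdorff measure zero.

Consider a point of the ray for which $\delta=\theta\in I_0$ lies outside this set. We check \eqref{b6} for $\eta_3$. The bound for $S_0$ follows from \eqref{d2} with $\eta_0=1$. For $S$, let $T$ be large and choose $X=2^h\leq T<2X$. There are three cases.
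\begin{enumerate}[\rm (a)]
\item If $\log P<A\sqrt{\calL\log\calL}$, then $P^{\eta_3(T)}\leq L^A$, and the bound is trivial.
\item If $u<u_0$, then $\log P\gg L$, and \eqref{d6} with $\eta_0=1$ gives $S(P,T)\ll L^4P^{1-c}$.
\item If \eqref{e2} holds, then $S(P,T)\leq3P^{1-c_1d/(2u)}$, where $1/u\geq\log P/(2\calL)\gg\eta_3(T)$.
\end{enumerate}
Thus $\eta_3$ is admissible at this point. The set of points where $\eta_3$ is not admissible does not depend on $d$, and $d>0$ is arbitrary. The proof of Lemma~\ref{lma.3} is complete.

\section{Proof of Theorems~\ref{thm.A}, \ref{thm.B} and \ref{thm.C}}\label{sec.f}

\subsection{The set-up}
Following \cite{HP2}, we use an unsigned and a signed Dirichlet series. For $\sigma>1$ let
$$
Z_\pm(s)=\sum_{n=1}^\infty\frac{\chi_\pm(n)}{\nu(n)^s}=\zeta(s)^{\pm1}\widetilde Z_\pm(s),\qquad
\widetilde Z_\pm(s)=\prod_p(1-p^{-s})^{\pm1}\Bigl(1\pm\sum_{k\geq1}\nu(p^k)^{-s}\Bigr).
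$$
By \eqref{b3} and Lemma~\ref{lma.1}, uniformly in the strip $\frac14\leq\sigma\leq2$, the $p$-th factor of $\widetilde Z_\pm$ equals $1\pm(\nu(p)^{-s}-p^{-s})+\calO(p^{-2\sigma})$, and
\begin{equation}
\nu(p)^{-s}-p^{-s}\ll p^{-\sigma}\min\{1,\abs sp^{-\delta}\}.
\label{f1}
\end{equation}
So $\widetilde Z_\pm$ is holomorphic for $\sigma>\sigma_0=\max\{\frac12,1-\delta\}$, and the residue of $Z_\pm$ at $s=1$ is $A_\pm$. The inequality $\abs{1+z}\leq\exp(\Re z+\abs z^2/2)$ holds for all complex $z$. For any fixed $\sigma_1>\sigma_0$ it gives
\begin{equation}
\widetilde Z_\pm(s)\ll e^{\abs{W(s)}},\qquad W(s)=\sum_p(\nu(p)^{-s}-p^{-s}),\qquad\sigma_1\leq\sigma\leq2.
\label{f2}
\end{equation}

\subsection{Proof of Lemma~\ref{lma.4}}
Write $\eta=\eta_i(T)$, and let $c,C$ be as in \eqref{b6}. Put $P_0=L^{2(C+1)/(c\eta)}$. Let $T$ be large and $1-c'\eta\leq\sigma\leq2$, where $0<c'\leq c/(4C+4)$. We split $W(s)$ into blocks $P<p\leq2P$.

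The blocks with $P\leq P_0$ contribute
$$
\ll P_0^{c'\eta}\sum_{p\leq2P_0}\frac1p\ll L^{1/2}\log L.
$$
There are $\calO(L)$ blocks with $P_0<P\leq T^{2/\delta}$. By \eqref{b6} and partial summation, each contributes $\calO(L^CP^{-c\eta/2})=\calO(1/L)$. For $p>T^{2/\delta}$ the terms are $\calO(p^{-\sigma-\delta/2})$ by \eqref{f1}, so their sum is bounded.

Thus $W(s)=o(L)$. We combine this with \eqref{f2} and \eqref{d1}, taking $\eta_0=\eta_1$ if $i=1$ and $\eta_0=1$ otherwise. For small $c'$ and large $T$, it follows that $Z_\pm$ is holomorphic and
\begin{equation}
Z_\pm(s)\ll T^{1/2}\qquad\text{for }1-c'\eta_i(T)\leq\sigma\leq2.
\label{f3}
\end{equation}
The same holds in the conjugate region.

Now we use the formula
$$
\int_0^xM_\pm(y)\,dy=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}Z_\pm(s)\frac{x^{s+1}}{s(s+1)}\,ds.
$$
Let $U=\exp\calR_i(x)$. In each of the three cases, $\eta_i(U)\log x\asymp\log U$. Move the contour to $\sigma=1-c'\eta_i(U)$ for $\abs T\leq U$ and to $\sigma=1+1/\log x$ for $\abs T\geq U$, joining the pieces horizontally. For large $x$ this is allowed, because $\eta_i$ eventually decreases to zero and $\zeta$ has no zeros on $\sigma=1$. Only the possible pole at $s=1$ is crossed. For bounded $T$ we have $Z_\pm(s)\ll1+\abs{s-1}^{-1}\ll\log U$ on the new contour, and elsewhere we use \eqref{f3}. Hence
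$$
\int_0^xM_\pm(y)\,dy-\frac12A_\pm x^2\ll x^2\bigl(U^{-1/2}+x^{-c'\eta_i(U)}\log U\bigr)\ll x^2e^{-2c''\calR_i(x)}
$$
for some $c''>0$. The functions $M_+$ and $M_++M_-$ are non-decreasing. Their values at $x$ therefore lie between their averages over $[x-h,x]$ and $[x,x+h]$. Taking $h=xe^{-c''\calR_i(x)}$ proves the lemma.

\subsection{Proof of Theorems~\ref{thm.A} and \ref{thm.B}}
Suppose that $\eta_i$ is admissible. Let $\mathcal N(x)$ be the number of $n$ with $\lambda_n^\pm(E)\geq\lambda_1(E)x^{-\beta}$. By Theorem~\ref{thm.prod}, $\mathcal N=\frac12(M_+\pm M_-)$ if $t>0$, and $\mathcal N=M_+$ if $t<0$. So Lemma~\ref{lma.4} gives
$$
\mathcal N(x)=A_0x\bigl(1+\calO(e^{-c\calR_i(x)})\bigr),
$$
with $A_0=A_+/2$ or $A_0=A_+$ respectively.

Put $x_n=(\lambda_n^\pm(E)/\lambda_1(E))^{-1/\beta}$. Then $\mathcal N(x_n-0)<n\leq\mathcal N(x_n)$, whence $A_0x_n=n(1+\calO(e^{-c\calR_i(n)}))$. In other words,
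$$
\lambda_n^\pm(E)=\frac\varkappa{n^\beta}\bigl(1+\calO(e^{-c\calR_i(n)})\bigr),\qquad\varkappa=\lambda_1(E)A_0^\beta.
$$
By Lemma~\ref{lma.2} we may take $i=2$, which is Theorem~\ref{thm.A}. The choice $i=1$ gives the version that is independent of Theorem~\ref{thm.Q}. By Lemma~\ref{lma.3} we may take $i=3$ outside a set of dimension zero on each ray.

Finally, $\lambda_n^\pm(E)$ is a Borel function of $(\rho,t)$, being the limit of the corresponding eigenvalues of finite truncations of $E$. So the set where \eqref{a4} fails is a Borel set, and it has area zero by Fubini's theorem. This proves Theorem~\ref{thm.B}.

\subsection{Proof of Theorem~\ref{thm.C}}
Since $\alpha>1$, we have $\min\{\delta,\frac12\}=\min\{t,\frac12\}$. With $y=\lambda_1(E)^{1/\beta}x$,
\begin{equation}
\calH^+(x)\pm\calH^-(x)=\sum_{n=1}^\infty\chi_\pm(n)e^{-\nu(n)/y}=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)Z_\pm(s)y^s\,ds.
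\label{f4}
\end{equation}

(i) Choose $\omega$ with $\mu/\delta<\omega<1$. The minimum in \eqref{f1} is at most $(\abs sp^{-\delta})^\omega$, so $W(s)\ll\abs s^\omega$ for $1-\mu\leq\sigma\leq2$. In this strip $\zeta(s)^{\pm1}$ grows at most polynomially, because $1-\mu>\Theta$, while $\Gamma(s)$ decays exponentially. By \eqref{f2} we may move the contour in \eqref{f4} to $\sigma=1-\mu$. This gives $A_\pm y+\calO(y^{1-\mu})$, as required.

(ii) We may assume that $\mu<1$. If the stated relation for $\lambda_n^\pm(E)$ holds for both signs, then $M_-(y)\ll y^{1-\mu}$, and so
\begin{equation}
\calH^+(x)-\calH^-(x)=\int_0^\infty M_-(yv)e^{-v}\,dv\ll x^{1-\mu}.
\label{f5}
\end{equation}
It therefore suffices to disprove the bound in \eqref{f5}. Suppose that it holds. Taking the Mellin transform of the sum in \eqref{f4}, we see that $Z_-$ extends holomorphically to $\sigma>1-\mu$.

Put $b'=b/\delta$, and note that $1+\rho/\beta=2+t/\beta$. By \eqref{b3} and Lemma~\ref{lma.1}, the $p$-th factor of $\widetilde Z_-$ is
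\begin{multline}
1-\frac{\nu(p)^{-s}-p^{-s}+\sum_{k\geq2}\nu(p^k)^{-s}}{1-p^{-s}}\\
=1+b'sp^{-s-\delta}+\calO\bigl(p^{-\sigma-\delta-c}+p^{-(2+t/\beta)\sigma}\bigr),
\label{f6}
\end{multline}
with a fixed $c>0$, locally uniformly for $\sigma>1/4$.

First let $t\leq1/2$, so that $\delta=t$, and put $s_0=1-\delta\geq1/2$. The error terms in \eqref{f6} are summable near $s_0$. Also, $\sum_pp^{-s-\delta}+\log(s-s_0)$ extends holomorphically to $s_0$. So for $s$ near $s_0$ with $\sigma>s_0$,
$$
\zeta(s)Z_-(s)=\widetilde Z_-(s)=(s-s_0)^{-b's}\Phi(s),
$$
where $\Phi$ is holomorphic at $s_0$ and not identically zero. As $s_0>1-\mu$, this makes $(s-s_0)^{-b's}$ meromorphic at $s_0$. That is impossible, because its logarithmic derivative is $-b'\log(s-s_0)-b's/(s-s_0)$.

Now let $t>1/2$, so that $\delta>1/2$ and $\mu>1/2$. By \eqref{f6}, the product $\widetilde Z_-$ converges absolutely and locally uniformly in an open half-plane containing the line $\sigma=1/2$. Since $\widetilde Z_-=\zeta Z_-$, it vanishes at every zero of $\zeta$ with $\sigma\geq1/2$, with at least the same multiplicity. By the Riemann--von Mangoldt formula and the symmetry of the zeros, there are $\gg U\log U$ such zeros with $0<T<U$.

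On the other hand, the zeros of $\widetilde Z_-$ in $\sigma\geq1/2$ are those of the functions $1-\sum_{k\geq1}\nu(p^k)^{-s}$. By \eqref{b3}, only finitely many of these functions vanish there. The trace of $E_p$ is positive, so $\nu(p^k)>1$ for $k\geq1$. Each of these functions is therefore bounded for $\sigma\geq1/4$ and tends to $1$ uniformly as $\sigma\to\infty$. By Jensen's formula, each has $\calO(U)$ zeros with $\sigma\geq1/2$ and $0<T<U$. This contradiction completes the proof.

\section{Connection with Euler's totient function}\label{sec.g}

The proofs of Lemmas~\ref{lma.2} and \ref{lma.4} use only that $\nu$ is a positive multiplicative function satisfying $\nu(p^k)\gg p^k$, \eqref{b4} and \eqref{b5}. Euler's function $\phi$ has these properties, with $\delta=1$ and $G(v)=\log(1-e^{-v})$. We therefore also obtain
$$
\#\{n:\phi(n)\leq x\}=\frac{\zeta(2)\zeta(3)}{\zeta(6)}\,x+\calO\bigl(xe^{-c(\log x)^{3/5}(\log\log x)^{2/5}}\bigr).
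$$
Balazard and Tenenbaum \cite{BT} proved this with $-1/5$ in place of $2/5$. The gain here is due to Theorem~\ref{thm.Q}.

The same example shows a limit of the approach. It is proved in \cite{OAI2} that for every $\eps>0$, infinitely many integers $m$ have more than $m^{1-\eps}$ preimages under $\phi$. So the remainder above is not $\calO(x^{1-\mu})$ for any $\mu>0$, as was anticipated in \cite[Section 5]{HP2}. Consequently, a power saving in Theorem~\ref{thm.A} cannot follow from the properties of $\nu$ just listed alone. This objection does not apply to typical parameters. For those, a natural next step would be to replace the saving $P^{c/u}$ in Lemma~\ref{lma.cover} by a fixed power of $P$, for all $P$ larger than a fixed power of $\log X$. We leave this as an open problem.

\end{document}
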